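\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{How Much Can Radiation from a (Super) Conductor by Dark Matter Axions Be Enhanced?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiation which dark matter axions induce from a flat conductor in a magnetic field is not enhanced by a large conductivity.
A curved or resonant conductor can exceed the flat result at particular axion masses.
We bound the excess for arbitrary shape and conductivity.
Integrated over all masses above any given one, the power is at most $\pi^2/4$ times that of a flat mirror with an explicit effective area.
For a convex cavity this area is the wall area, and the constant $\pi^2/4$ cannot be lowered.
The result replaces the magnetized volume in the known sum rule by a layer a quarter wavelength thick.
It follows from an inequality valid for any passive linear matter.
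The same inequality gives a sharp area law for three dimensional structures of two dielectrics, which the half-wave stack saturates.
\end{abstract}

\maketitle

Iwazaki has shown \cite{iwa}, correcting earlier estimates \cite{iwaold}, that a large conductivity does not enhance
the axion induced radiation from a flat conductor. Kishimoto and Nakayama reached the same conclusion \cite{kn}.
A good conductor of area $S$ parallel to a magnetic field $\vec B$ emits the dish antenna power \cite{dish}
\begin{equation}
\label{flat}
P_0(m)=\frac{E_a^2S}{2}=\frac{g^2\rho_aB^2S}{m^2}.
\end{equation}
Here $a(t)=a_0\cos(mt)$ is the axion field, $\rho_a=m^2a_0^2/2$, $g\equiv g_{a\gamma\gamma}$ and $E_a=ga_0B$.
That calculation concerns a single plane. Two parallel planes already resonate \cite{iwares},
so the absence of enhancement cannot hold at each mass for a general shape.

Here we derive a limit which holds for every shape.
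Let $V(\tau)$ be the volume of the vacuum within distance $\tau$ of the conductor. For a mass $M>0$ put
\begin{equation}
\label{Sstar}
\lambda=\frac{2\pi}{M},\qquad S_*=\sup_{0<\tau\le\lambda/4}\frac{V(\tau)}{\tau}.
\end{equation}
Let $P(m)$ be the power of the waves generated at the surface, whether they escape or are absorbed again.
We show that, in a uniform field and for any conductivity $\sigma\le\infty$,
\begin{equation}
\label{main}
\int_M^\infty P(m)\,dm\;\le\;\frac{\pi}{2}\,g^2\rho_aB^2\,\frac{S_*\lambda}{4}\;=\;\frac{\pi^2}{4}\,\frac{S_*}{S}\int_M^\infty P_0(m)\,dm .
\end{equation}
A convex cavity has $S_*=S$, and flat boxes approach equality.
We also treat superconductors and dielectrics.
As in \cite{iwa}, we neglect the axion velocity and take unit permeability.
Integrals over $m$ are taken at fixed $g$ and $\rho_a$.

\vspace{0.3cm}
To first order in $g$, the induced electric and magnetic fields $\vec E$ and $\vec H$ obey
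\begin{equation}
\label{max}
\epsilon\,\partial_t\vec E=\vec\partial\times\vec H-\vec J+\epsilon\,\vec s,\qquad
\partial_t\vec H=-\vec\partial\times\vec E .
\end{equation}
The axion source is $\vec s=f(t)\vec u(\vec x)$, with $f=-g\,\partial_ta$ and $\vec u=\vec B/\epsilon$.
The bounded function $\epsilon(\vec x)\ge1$ describes lossless dielectrics, if there are any. We write
\begin{equation}
(\vec u,\vec v)=\int\epsilon\,\vec u\cdot\vec v\,d^3x,\qquad \|\vec u\|^2=(\vec u,\vec u).
\end{equation}
For the moment $\vec u$ is any real field with $\|\vec u\|<\infty$.
Some directions of space may be periodic, which covers planar systems per unit area.

The current $\vec J$ flows in matter occupying a closed set $D$. We assume that it is a linear, causal and
time translation invariant functional of the electric field in $D$, and that the matter is passive,
\begin{equation}
\label{passive}
\int_{-\infty}^Tdt\int\vec J\cdot\vec E\,d^3x\ge0\quad\mbox{for all }T .
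\end{equation}
As usual, a smooth pulse is assumed to produce a unique causal solution of finite energy.
Ohmic, Drude and London currents are allowed, as are Hall currents, nonlocal response and resistive loads.
A perfect conductor is included in $D$ through its boundary condition, which does no work.

By Poynting's theorem and eq.~(\ref{passive}), the work done by any source satisfies
\begin{equation}
\label{work}
U(T)\equiv\int_{-\infty}^T(\vec s,\vec E)\,dt\ge\frac12\|\vec E(T)\|^2\ge0 .
\end{equation}
For $\vec s=f\vec u$ this gives $dU/dT\le|f|\,\|\vec u\|\sqrt{2U}$. Hence the total work of a pulse obeys
\begin{equation}
\label{kick}
U\le\frac12\|\vec u\|^2\Big(\int|f|\,dt\Big)^2 .
\end{equation}
The total work is a nonnegative, translation invariant quadratic form in the real function $f$.
By the Bochner--Schwartz theorem \cite{rs} there is a positive measure $\mu$ on $[0,\infty)$ such that
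\begin{equation}
\label{mu}
U=\frac12\int|F(\omega)|^2d\mu(\omega),\qquad F(\omega)=\int f(t)e^{i\omega t}dt .
\end{equation}
The dark matter gives $f=gma_0\sin(mt)$. Over a long time $T$ we have $|F|^2/T\to\pi g^2\rho_a\,\delta(\omega-m)$
for $\omega>0$. The mean power delivered by the source is therefore
\begin{equation}
\label{Pmu}
P(m)\,dm=\frac{\pi}{2}\,g^2\rho_a\,d\mu(m).
\end{equation}
A lossless resonance is a point mass of $\mu$. Integrals starting at $M$ include a point mass at $M$.

\vspace{0.3cm}
Let us recall what is known about this spectrum. When $f$ tends to $\delta(t)$, eqs.~(\ref{kick}) and (\ref{mu}) give
\begin{equation}
\label{las}
\int d\mu\le\|\vec u\|^2,\qquad\mbox{so that}\qquad \int_0^\infty P\,dm\le\frac\pi2\,g^2\rho_a\int B^2d^3x .
\end{equation}
This is Lasenby's bound \cite{las}, and the derivation is essentially his pulse argument. Related limits are discussed in \cite{chau}.
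It holds for any shape, but it contains the whole magnetized volume.
In a large magnet it leaves room for a broadband enhancement over eq.~(\ref{flat}) by many orders of magnitude.

Laws which contain the area are known for planar dielectric stacks. There the power at fixed $a_0$, averaged over a
sufficiently wide range of frequency, is a sum over the interfaces \cite{millar,bhl}.
For one dimensional standing waves it has also been noted that the magnetic field far from the walls contributes nothing \cite{knirck,dali}.
In three dimensions the signal can be written as a surface integral \cite{egge}, but the integrand contains a field which has to be found for each device.
We seek a bound in terms of the geometry alone.

What eq.~(\ref{las}) does not use is that $\vec B$ is curl free in vacuum.
Let $\vec w$ be a square integrable field which is curl free everywhere and vanishes on $D$, and put $\Phi(t)=\int_{-\infty}^tf\,dt'$.
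The source $f\vec w$ produces only $\vec E=\Phi\vec w$, $\vec H=0$.
Also, eq.~(\ref{max}) gives $(\vec w,\vec E)=\Phi\,(\vec w,\vec u)$ for the field produced by $f\vec u$. Thus the replacement
\begin{equation}
\label{gauge}
\vec u\to\vec u-\vec w
\end{equation}
changes $U$ only by a multiple of $F(0)^2$, and it leaves $P(m)$ unchanged for $m>0$.
The actual source behaves like such a $\vec w$ until a signal from the matter arrives.

\vspace{0.3cm}
We now turn this remark into an inequality.
Let $K\supset D$ be a closed set outside which $\vec\partial\times\vec u=0$.
Let $d(\vec x)\ge0$ be a Lipschitz function with $d=0$ on $K$ and $|\vec\partial d|\le\sqrt\epsilon$.
For $\epsilon=1$ we take the distance to $K$. Define
\begin{equation}
W(\tau)=\int_{d\le\tau}\epsilon\,|\vec u|^2d^3x .
\end{equation}
We claim that every real pulse $f$ supported in $[-\tau,\tau]$ with $F(0)=1$ satisfies
\begin{equation}
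\label{cone}
\int\big(1-|F(\omega)|^2\big)\,d\mu(\omega)\le W(\tau).
\end{equation}

First let $f$ be smooth. Choose $\tau'>\tau$ and $0<\eta<\tau'-\tau$.
Let $\vec v$ equal $\vec u$ where $d>\tau'$ and vanish elsewhere.
Let $\zeta(t)\ge0$ be a smooth pulse in $[-\eta,\eta]$ with unit integral, and put $\Psi(t)=\int_{-\infty}^t\zeta\,dt'$.
We denote the fields produced by $f\vec u$ and by $\zeta\vec v$ with the subscripts 1 and 2.
Applying eq.~(\ref{work}) to the test source $f\vec u-\zeta\vec v$, we have
\begin{equation}
\label{four}
0\le\int f\,(\vec u,\vec E_1)\,dt+\int\zeta\,(\vec v,\vec E_2)\,dt-\int\zeta\,(\vec v,\vec E_1)\,dt-\int f\,(\vec u,\vec E_2)\,dt .
\end{equation}
The first term is $\frac12\int|F|^2d\mu$. The second is at most $\frac12\|\vec v\|^2$ by eq.~(\ref{kick}).

The other two terms do not depend on the matter.
To see this we use $|\vec\partial d\cdot(\vec E\times\vec H)|\le(\epsilon E^2+H^2)/2$.
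It implies that the field energy cannot grow in a region without sources or currents whose boundary is a level set of $d$ receding at unit rate.

The pair $(\vec E_1-\Phi\vec u,\vec H_1)$ solves the source free equations outside $K$ and vanishes for $t\le-\tau$.
So it vanishes wherever $d>t+\tau$. Hence $(\vec v,\vec E_1)=\Phi\|\vec v\|^2$ for $t\le\eta$.

Next, solve for $(\vec E_2,\vec H_2)$ with $\vec J$ omitted. This solution vanishes wherever $d<\tau'-\eta-t$.
Up to $t=\tau$ it vanishes near $K$, so it induces no current and is the true solution.
Since $\vec u$ is curl free on a neighborhood of the support of $\vec H_2$, we have $\int\vec u\cdot\vec\partial\times\vec H_2\,d^3x=0$.
Then eq.~(\ref{max}) gives $(\vec u,\vec E_2)=\Psi\|\vec v\|^2$ for $t\le\tau$.

The last two integrals in eq.~(\ref{four}) thus add up to $\|\vec v\|^2\int(\zeta\Phi+f\Psi)\,dt=\|\vec v\|^2$, and we find
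\begin{equation}
\int|F|^2d\mu\ge\|\vec v\|^2=\|\vec u\|^2-W(\tau').
\end{equation}
We subtract this from $\int d\mu\le\|\vec u\|^2$ and let $\tau'\to\tau$. This proves eq.~(\ref{cone}).
Since $\mu$ is finite and $W$ is continuous from the right, smoothing extends the result to finite sums of delta pulses.

\vspace{0.1cm}
Two consequences are immediate. The choice $F=\cos(\omega\tau)$ gives
\begin{equation}
\label{sin}
\int_0^\infty P(m)\sin^2(m\tau)\,dm\le\frac\pi2\,g^2\rho_aW(\tau)\qquad\mbox{for every }\tau>0 .
\end{equation}
Next take $F=T_k\big(\cos(\omega\tau/k)/c_k\big)/T_k(1/c_k)$, where $T_k$ is a Chebyshev polynomial of large degree and $c_k=\cos(M\tau/k)$.
Then $|F|\le1$ everywhere, and $|F|\le1/T_k(1/c_k)$ for $M\le\omega\le k\pi/\tau-M$.
Because $T_k(1/c_k)\to\cosh(M\tau)$ as $k\to\infty$, we obtain
\begin{equation}
\label{coth}
\int_M^\infty P(m)\,dm\le\frac\pi2\,g^2\rho_a\coth^2(M\tau)\,W(\tau).
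\end{equation}
This applies to any passive apparatus in a real magnet, with the coils included in $K$.
For $\tau\to\infty$ it returns to eq.~(\ref{las}).
For $\tau=\lambda/4$ the factor is $\coth^2(\pi/2)<1.19$, and only the field inside $K$ or within a quarter wavelength of it is counted.

\vspace{0.3cm}
To reach the best constant we have to use eq.~(\ref{cone}) for many values of $\tau$ together. We will prove that
\begin{equation}
\label{sharp}
W(\tau)\le\Gamma\tau\ \ \mbox{for }0<\tau\le\frac{\pi}{2M}
\qquad\mbox{implies}\qquad
\mu\big([M,\infty)\big)\le\frac{\pi\Gamma}{2M}.
\end{equation}
The idea is to represent the spectrum above $M$ by a transmission line of variable cross section.
Such representations go back to Krein's theory of strings. The determination of volumes from a pulse response
is known in inverse problems \cite{sg,oks}.
We need only two facts about polynomials orthogonal on an interval \cite{szego}.
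They obey a three term recurrence, and all their zeros lie inside the interval.

Fix an integer $N\ge2$, and put $\theta=\pi/(2N)$ and $h=\theta/M$.
We transfer $\mu$ to the variable $c=\cos(\omega h)$, symmetrize it under $c\to-c$, and call $\nu$ its restriction to $|c|\le\cos\theta$.
Then
\begin{equation}
\label{R0}
R_0\equiv\int d\nu\ge\mu\big([M,(2N-1)M]\big).
\end{equation}
Let $p$ be a real polynomial of degree $k$, $1\le k\le N$, with parity $(-1)^k$ and $p(1)=1$.
The function $F=p(\cos\omega h)$ belongs to a sum of delta pulses in $[-kh,kh]$.
If $|p|\le1$ on $[\cos\theta,1]$, the discarded part of the measure contributes a nonnegative amount to eq.~(\ref{cone}). Hence
\begin{equation}
\label{poly}
\int(1-p^2)\,d\nu\le\Gamma kh .
\end{equation}
We may assume that $\nu$ has infinite support and that $\Gamma>0$.
Indeed, adding a uniform measure of mass $\xi$ on $|c|\le\cos\theta$ preserves eq.~(\ref{poly}) with $\Gamma+\xi/h$ in place of $\Gamma$,
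and we can let $\xi\to0$ at fixed $N$ in the end.

Let $p_k$ be the orthogonal polynomials for $(1-c^2)\,d\nu$, normalized by $p_k(1)=1$. Thus $p_0=1$ and $p_1=c$.
Their zeros lie in $|c|<\cos\theta$, so $0<p_k\le1$ on $[\cos\theta,1]$.
With $R_k=\int p_k^2\,d\nu$, eq.~(\ref{poly}) becomes
\begin{equation}
\label{vol}
R_0-R_k\le\Gamma kh\qquad(k\le N).
\end{equation}
If a polynomial $q$ has degree at most $k$ and parity $(-1)^k$, then $q-q(1)p_k$ is $1-c^2$ times a polynomial of degree at most $k-2$. Therefore
\begin{equation}
\label{rep}
\int p_k\,q\,d\nu=R_k\,q(1).
\end{equation}
Taking $q=cp_{k-1}$ and using the Schwarz inequality, we get $R_k\le R_{k-1}\cos^2\theta$. So the numbers
\begin{equation}
A_k=\frac{R_{k-1}-R_k}{\Gamma h}
\end{equation}
are positive. They are the cross sections of the line.

For $k\ge1$ the recurrence has the form $cp_k=(1-\gamma_k)p_{k+1}+\gamma_kp_{k-1}$.
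We integrate it against $p_{k-1}\,d\nu$ and use eq.~(\ref{rep}).
This gives $R_k=(1-\gamma_k)R_{k+1}+\gamma_kR_{k-1}$, that is, $\gamma_k=A_{k+1}/(A_k+A_{k+1})$. The recurrence then reads
\begin{equation}
\label{rec}
\frac{cp_k-p_{k+1}}{A_{k+1}}=\frac{p_{k-1}-cp_k}{A_k}.
\end{equation}
At $c=\cos\theta$ we write the common value of the two sides as $Y_k\,p_k\sin\theta$, and we set $Y_0=0$. At this value of $c$ we have, for $k\ge1$,
\begin{equation}
\label{ratio}
\frac{p_k}{p_{k-1}}=\cos\theta-A_kY_{k-1}\sin\theta>0,\qquad
\frac{p_{k-1}}{p_k}=\cos\theta+A_kY_k\sin\theta .
\end{equation}
The product of the two expressions is one, which gives
\begin{equation}
A_kY_k=\tan\big(\theta+\arctan(A_kY_{k-1})\big).
\end{equation}
By induction $Y_k\ge0$, since the positivity in eq.~(\ref{ratio}) keeps the argument of the tangent below $\pi/2$.
Let $A(x)=A_k$ for $(k-1)\theta<x\le k\theta$. It follows that the solution of
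\begin{equation}
\label{ric}
\frac{dY}{dx}=\frac1A+AY^2,\qquad Y(0)=0,
\end{equation}
is finite on $0\le x\le\pi/2$, with $Y(k\theta)=Y_k$.

We now bound $Y_N$ from below. Put $X(x)=\int_0^xA\,dx'$. Then $X(k\theta)=M(R_0-R_k)/\Gamma$,
and eq.~(\ref{vol}) with linear interpolation gives $X(x)\le x$.
Using $1/A\ge2-A$ in eq.~(\ref{ric}), we obtain
\begin{equation}
Y\ge2(x-X)+Z,\qquad Z(x)\equiv\int_0^xA\,(1+Y^2)\,dx' .
\end{equation}
In particular $Y\ge Z\ge0$. So $dZ/dx\ge A(1+Z^2)$, and $\arctan Z\ge X$.
Hence $\delta\equiv\pi/2-X(\pi/2)$ lies in $(0,\pi/2)$, and
\begin{equation}
\label{low}
Y_N\ge2\delta+\cot\delta\ge\frac1\delta .
\end{equation}
In the last step we used $\delta\cot\delta\ge\cos\delta\ge1-\delta^2/2$.

It remains to bound $R_N$. Consider the polynomial $Q=R_{N-1}\,c\,p_N-R_N\,p_{N-1}$ of degree $N+1$.
By eq.~(\ref{rep}) and parity, it is orthogonal with respect to $\nu$ to all polynomials of lower degree.
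So its zeros lie in $|c|<\cos\theta$. Since $Q(1)>0$, we have $Q(\cos\theta)>0$.
With the second formula in eq.~(\ref{ratio}) this says
\begin{equation}
\label{up}
R_NY_N<\Gamma h\cot\theta<\frac{\Gamma}{M}.
\end{equation}
Combining eqs.~(\ref{low}) and (\ref{up}), we find
\begin{equation}
\frac{MR_0}{\Gamma}=X\Big(\frac\pi2\Big)+\frac{MR_N}{\Gamma}<\Big(\frac\pi2-\delta\Big)+\delta=\frac\pi2 .
\end{equation}
We insert this in eq.~(\ref{R0}) and let $N\to\infty$. This proves eq.~(\ref{sharp}).

\vspace{0.3cm}
We apply these results to a conductor in a uniform field $\vec B$.
It occupies $D$, and its complement $\Omega$ is vacuum. Either $D$ is bounded, or $\Omega$ is bounded and forms a cavity.
The axion source also acts inside the conductor, and we have to show that this does not bring in its volume.
Let $\epsilon_c(m)$ be the complex permittivity of the conductor, and let $\hat\epsilon$ equal $\epsilon_c$ in $D$ and $1$ in $\Omega$.
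For time dependence $e^{-imt}$ the equations are
\begin{equation}
\label{harm}
\vec\partial\times\vec H=-im\big(\hat\epsilon\vec E-\vec E_a\big),\qquad
\vec\partial\times\vec E=im\vec H,\qquad \vec E_a=-ga_0\vec B .
\end{equation}
They hold across the surface in the sense of distributions, so they contain the boundary conditions.

Let $\chi$ be a smooth function of compact support, equal to one on a large ball which contains the surface and its neighborhood. Put
\begin{equation}
\vec u=1_\Omega\,\vec\partial\big(\chi\,\vec B\cdot\vec x\big),\qquad
\vec w=\vec\partial\big((1-\chi)\,\vec B\cdot\vec x\big)
\end{equation}
for a bounded conductor, where $1_\Omega$ is the indicator function of $\Omega$. For a cavity put $\vec u=1_\Omega\vec B$ and $\vec w=0$.
In both cases $\vec u+\vec w=1_\Omega\vec B$, and $\vec w$ is curl free and vanishes on $D$.
Let $(\vec E^\circ,\vec H^\circ)$ be the outgoing solution of eq.~(\ref{harm}) with $-ga_0\vec u$ in place of $\vec E_a$.
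Substitution shows that the solution of the actual problem is
\begin{equation}
\label{fact}
\vec E=\frac{\vec E_a}{\epsilon_c}+\Big(1-\frac1{\epsilon_c}\Big)\big(\vec E^\circ-ga_0\vec w\big),\qquad
\vec H=\Big(1-\frac1{\epsilon_c}\Big)\vec H^\circ .
\end{equation}
Far away in vacuum, $\vec E$ is $\vec E_a$ plus the wave $(1-1/\epsilon_c)\vec E^\circ$.
In the conductor it is the same wave plus the uniform field $\vec E_a/\epsilon_c$, which is the bulk term dropped in \cite{iwa}.
The power $P$ in eq.~(\ref{main}) is defined as the outgoing flux plus the Joule heat of this wave. Therefore
\begin{equation}
\label{kappa}
P=\kappa P^\circ,\qquad\kappa=|1-1/\epsilon_c|^2 ,
\end{equation}
where $P^\circ$ is the power (\ref{Pmu}) delivered by the source $\vec u$.

For this source we can take $K=D$, and then $W(\tau)=B^2V(\tau)$. Thus eq.~(\ref{sharp}) holds with $\Gamma=B^2S_*$.
A normal conductor has $\epsilon_c=1+i\sigma/m$, so that $\kappa=\sigma^2/(\sigma^2+m^2)\le1$. A perfect conductor has $P=P^\circ$.
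This completes the proof of eq.~(\ref{main}).

For other homogeneous isotropic materials eq.~(\ref{main}) holds with $P/\kappa$ in place of $P$.
For example, a superconductor threaded by the field, with London response of penetration depth $\lambda_L$,
has $\kappa=(1-m^2\lambda_L^2)^{-2}$. This is close to one for $m\lambda_L\ll1$.
In the Meissner state the field is not uniform, but it is still curl free in $\Omega$.
We then split the source into its parts in $\Omega$ and in $D$.
The square root of $\mu([M,\infty))$ is a seminorm in $\vec u$, so eqs.~(\ref{sharp}) and (\ref{las}) give
\begin{equation}
\int_M^\infty P\,dm\le\frac\pi2\,g^2\rho_a\left[B_{\max}\sqrt{\frac{S_*\lambda}{4}}+\Big(\int_DB^2d^3x\Big)^{1/2}\right]^2 .
\end{equation}
Here $B_{\max}$ is the largest vacuum field within $\lambda/4$ of the surface.
The second term comes from the penetration layer and is of relative order $\sqrt{\lambda_L/\lambda}$.

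\vspace{0.3cm}
The area $S_*$ is easy to evaluate \cite{schneider}.
In a convex cavity the surfaces at constant distance from the wall bound nested convex sets, so their areas are at most $S$. Hence $S_*=S$.
Outside a convex body of mean width $b$, Steiner's formula $V(\tau)=S\tau+2\pi b\tau^2+4\pi\tau^3/3$ gives
\begin{equation}
S_*=S+\frac{\pi b\lambda}{2}+\frac{\pi\lambda^2}{12}.
\end{equation}
For several conductors, such as rods in a cavity, $S_*$ is at most the sum of the separate values.
For a thin wire $S_*$ is much larger than $S$.

The constant in eq.~(\ref{main}) cannot be lowered.
Take a perfectly conducting box with sides $\ell,L,L$ in the $x,y,z$ directions, with $\vec B$ along $z$, and put $M=\pi/\ell$.
The uniform source is a sum of the modes $E_z\propto\sin(j\pi x/\ell)\sin(k\pi y/L)$, whose frequencies all exceed $M$.
Thus $\mu([M,\infty))=B^2\ell L^2$, while our bound is $B^2S\lambda/4=B^2\ell L^2(1+2\ell/L)$.
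The ratio tends to one as $L/\ell\to\infty$. This half-wave gap is the geometry behind the large volume cavities of \cite{kuo}.

For a perfectly conducting convex cavity of volume $V$, the usual form factors are the weights of the modes in $\mu$ divided by $B^2V$.
Denoting them by $C_j$, we have
\begin{equation}
\label{form}
\sum_{\omega_j\ge M}C_j\le\frac{S\lambda}{4V},
\end{equation}
where eq.~(\ref{las}) gives only $1$ on the right hand side.
For a cube of side $1\,$m and $M=1\,$meV, our bound is stronger by a factor of about $540$.
For a long convex cylinder along $\vec B$, with $M$ its lowest TM frequency, the left hand side equals one.
Then eq.~(\ref{form}) reduces to P\'olya's inequality \cite{polya}, $M\le(\pi/2)\times\mbox{perimeter}/\mbox{area}$ for the cross section.
So eq.~(\ref{form}) extends that inequality to the whole spectrum.

We can also limit the width of an enhanced band.
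In eq.~(\ref{sin}) take $\tau=7/(6M)<\lambda/4$, and note that $\sin^2(m\tau)/m^2$ decreases on $0<m\le M$.
For a normal or perfect conductor this gives
\begin{equation}
\label{band}
\frac1M\int_0^M\frac{P(m)}{P_0(m)}\,dm\le\frac{7\pi}{12\sin^2(7/6)}\,\frac{S_*}{S}<2.17\,\frac{S_*}{S}.
\end{equation}
In a convex cavity, a power $10^8P_0$, which corresponds to the field $10^4E_a$ discussed in \cite{iwa},
can therefore persist only over a fractional band below $2.2\times10^{-8}$.
The first resonance of two parallel plates has form factor $8/\pi^2$ and makes the left hand side equal to $2$.
So the best constant in eq.~(\ref{band}) lies between $2$ and $2.17$. We have not determined it.

\vspace{0.3cm}
The inequality (\ref{sin}) is sharp as well. For the flat mirror $W=B^2S\tau$, and eq.~(\ref{flat}) gives equality for every $\tau$.
Thus no convex cavity exceeds the flat mirror of equal area in any of the averages (\ref{sin}).
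Moreover, every perfect conductor with a smooth compact surface satisfies
\begin{equation}
\label{weyl}
\int_0^\infty P(m)\sin^2(m\tau)\,dm=\frac\pi2\,g^2\rho_a\,\tau\oint|\vec n\times\vec B|^2dS+O(\tau^2)\qquad(\tau\to0),
\end{equation}
where $\vec n=\vec\partial d$ is the normal.
In this average over large masses, each surface element acts as a flat mirror.

To prove eq.~(\ref{weyl}), take $f=\delta(t)$. Without losses each mode of $\vec E$ oscillates as $\cos\omega t$,
and energy conservation gives $\int\sin^2(\omega\tau)\,d\mu=\int|\vec H(\tau)|^2d^3x$.
For small $t>0$ compare the solution with
\begin{equation}
\vec E'=\vec u-\Theta(t-d)\,\vec B_\parallel,\qquad\vec H'=-\Theta(t-d)\,\vec n\times\vec B,
\end{equation}
where $\Theta$ is the step function and $\vec B_\parallel=\vec B-(\vec n\cdot\vec B)\vec n$.
These fields have the correct initial and boundary values.
In the Maxwell equations the delta functions at $d=t$ cancel. The remainders are bounded and confined to $d<t$, so their norm is $O(t^{1/2})$.
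The energy estimate then bounds the norm of the error at time $\tau$ by $O(\tau^{3/2})$.
Since $\int|\vec H'(\tau)|^2d^3x=\tau\oint|\vec n\times\vec B|^2dS+O(\tau^2)$, eq.~(\ref{weyl}) follows.

\vspace{0.3cm}
Finally, consider a bounded or periodic structure of arbitrary shape, made of two lossless dielectrics with constant indices $n_1$ and $n_2$.
One of them may be vacuum. Now $D$ is empty and $K$ is the interface. In medium $i$ we take $d$ to be $n_i$ times the distance to $K$.
Let $V_i(r)$ be the volume of medium $i$ within distance $r$ of $K$,
and let $S_*$ be the least number with $V_i(r)\le S_*r$ for $r\le\lambda/(4n_i)$, $i=1,2$.
For a planar stack $S_*$ is the total interface area, whatever the spacings.

We use eq.~(\ref{gauge}) to subtract the uniform field $\vec B/(n_1n_2)$, cutting off at large distance with $\chi$ as before.
Near the structure $\vec u=\vec B\,[1/n_i^2-1/(n_1n_2)]$. Then $\epsilon|\vec u|^2=B^2(1/n_1-1/n_2)^2$ in both media, and
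$W(\tau)$ is this constant times $V_1(\tau/n_1)+V_2(\tau/n_2)$. From eq.~(\ref{sharp}) we obtain
\begin{equation}
\label{diel}
\int_M^\infty P\,dm\le\frac{\pi^2}{4}\,\frac{g^2\rho_aB^2S_*}{M}\Big(\frac1{n_1}+\frac1{n_2}\Big)\Big(\frac1{n_1}-\frac1{n_2}\Big)^2 .
\end{equation}
The dependence on the indices is that found for the wide band average of planar stacks \cite{bhl}.
Here it appears in a bound for every $M$ and every three dimensional shape.

The periodic half-wave stack \cite{millar,bhl}, with layer thicknesses $\lambda/(2n_i)$, gives equality per period.
To see this, use the optical depth $\phi=\int n\,dx$ measured from an interface. The source $\vec u$ is $1/n$ times a square wave in $\phi$ of period $\lambda$.
It is therefore a sum of the modes $n^{-1}\sin(jM\phi)$ with odd $j$, whose frequencies are $jM\ge M$.
Hence $\mu([M,\infty))=\|\vec u\|^2=W(\lambda/4)$, which is the value in eq.~(\ref{diel}).
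So no structure of these two dielectrics gives more power above $M$ per unit $S_*$.

\vspace{0.3cm}
The physical picture is as follows.
A sudden change of the axion field leaves an electric field along $\vec B$ throughout the magnet.
Its energy is what eq.~(\ref{las}) counts.
In vacuum this field is curl free, so it remains static until a wave from a surface reaches it.
Energy can take part in an oscillation of frequency at least $M$ only if it is set in motion within about a quarter period.
In that time the wave travels $\lambda/4$, however large the conductivity is.
Later reflections can gather the power into narrow resonances, but they cannot raise the total above $M$
beyond $\pi^2/4$ times that of a flat mirror of area $S_*$.

\begin{thebibliography}{99}
\bibitem{iwa} A. Iwazaki, ``Enhanced Radiation ? from (Super) Conductor by Dark Matter Axion,'' arXiv:2111.02564.
\bibitem{iwaold} A. Iwazaki, arXiv:2009.12212; arXiv:2107.06514.
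\bibitem{kn} Y. Kishimoto and K. Nakayama, arXiv:2111.02728.
\bibitem{dish} D. Horns, J. Jaeckel, A. Lindner, A. Lobanov, J. Redondo and A. Ringwald, JCAP 04 (2013) 016.
\bibitem{iwares} A. Iwazaki, arXiv:2111.09468.
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics II} (Academic Press, 1975), Sec.~IX.2.
\bibitem{las} R. Lasenby, Phys. Rev. D 103, 075007 (2021), arXiv:1912.11467.
\bibitem{chau} S. Chaudhuri, arXiv:2105.02005.
\bibitem{millar} A. J. Millar, G. G. Raffelt, J. Redondo and F. D. Steffen, JCAP 01 (2017) 061.
\bibitem{bhl} M. Baryakhtar, J. Huang and R. Lasenby, Phys. Rev. D 98, 035006 (2018), arXiv:1803.11455.
\bibitem{knirck} S. Knirck et al., ``Directional axion detection,'' arXiv:1806.05927.
\bibitem{dali} J. De Miguel et al. (DALI Collaboration), arXiv:2609.12776, Sec.~IV A.
\bibitem{egge} J. Egge, JCAP 04 (2023) 064, arXiv:2211.11503.
\bibitem{sg} M. M. Sondhi and B. Gopinath, J. Acoust. Soc. Am. 49, 1867 (1971).
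\bibitem{oks} L. Oksanen, arXiv:1101.4836.
\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Secs.~3.2 and 3.3.
\bibitem{schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. (Cambridge University Press, 2014).
\bibitem{kuo} C.-L. Kuo, arXiv:1910.04156.
\bibitem{polya} G. P\'olya, J. Indian Math. Soc. 24, 413 (1960).
\end{thebibliography}

\end{document}
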